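\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\ccap}{\mathsf{cap}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bb}{\bar\beta}

\begin{document}
\title{\textbf{The cost of heterogeneity in dynamical storage systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the dynamical storage model of Elishco and Barg, in which $n$ nodes fail at random, any $k$ nodes must yield the file, and the repair traffic of each node is constrained on average over time. The nodes form two groups whose bandwidths differ by $\theta$. Let $B$ be the capacity of a homogeneous network with the same mean bandwidth $\bb$, and let the group sizes, $k$, and $n-k$ be proportional to $n$. The known lower bounds on capacity fall short of $B$ by order $n^2\theta$. Our main result is that the true shortfall is $\Theta(n^2\theta^2/\bb+n^{3/2}\theta)$, for every ratio of the two bandwidths. The converse applies to all causal repair protocols. We also give an explicit bound that improves the earlier ones wherever they apply. When no node has more than half of the total bandwidth, we show that the capacity is at least $\frac{16}{25}B$, that this constant is optimal, and we find the exact capacity for a state-aware data collector.
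\end{abstract}

\section{Introduction}

The tradeoff between the size of a stored file and the traffic needed to repair failed nodes was formulated as a network flow problem in \cite{Dim}. Networks with two groups of helper nodes were considered in \cite{Akh}, and general heterogeneous networks in \cite{Ern}, where it is shown that their capacity does not exceed that of a homogeneous network with the same average resources. In these works the transmissions do not depend on the history of failures. History-dependent choice of helpers was studied in \cite{AW}, and lower bounds on the total repair traffic under random failures were derived in \cite{Luby}.

Elishco and Barg \cite{EB} introduced a model in which failures are random and each node has its own budget for the time average of its transmissions. In their fixed-cost model, $n_1$ nodes have bandwidth $\beta_1$ and $n_2$ nodes have bandwidth $\beta_2=\beta_1-\theta$. Their main result is that the capacity exceeds its static value $C$. They obtain one estimate of the increase from an explicit protocol, and another by averaging the minimum cut under an additional hypothesis that restricts $\theta/\beta_2$. For a class of protocols they also prove the upper bound
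\begin{equation}\label{eq:B}
B=\frac{k(2n-k-1)}{2}\,\bb,\qquad \bb=\frac1n\sum_{i=1}^n\beta_i .
\end{equation}
For proportional parameters the gap $B-C$ has order $n^2\theta$, and their lower bounds leave a constant fraction of it open. Optimization of the transmissions is posed in \cite{EB} as an open problem, and we are not aware of later improvements.

In this work we determine the distance between the capacity and $B$ up to a constant factor. The fraction of the gap $B-C$ that no causal protocol can recover is $\Theta(\theta/\bb+n^{-1/2})$. Thus a large, nearly homogeneous network recovers almost all of the gap. The protocol that achieves this is reciprocal: node $i$ gives to the repair of $j$ as much as $j$ gives to the repair of $i$. Such protocols are realized by the repair-by-transfer and fractional repetition codes of \cite{RSKR,ER}, whose irregular versions were optimized for a different objective in \cite{YSC}. The new elements are the choice of the weights and a matching converse for protocols with unlimited memory.

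Section~\ref{sec:model} describes the model and extends the bound \eqref{eq:B} to all causal protocols. Section~\ref{sec:fixed} contains the main theorem, an explicit bound for finite parameters, and a comparison with \cite{EB}. In Section~\ref{sec:memory} we find the capacity of networks with memory. Section~\ref{sec:ext} treats general bandwidth vectors and determines when $B$ is attained.

\section{Model Definition}\label{sec:model}

For a vector $v\in\mathbb R^n$ and $S\subseteq[n]$ we write $\bar v$ for the mean of the entries and $v(S)=\sum_{i\in S}v_i$. For a symmetric array $w$, the sum of $w_{ij}$ over unordered pairs of distinct elements of $S$ is denoted by $w(S)$. We put $x^{\pm}=\max(\pm x,0)$.

\subsection{Evolution of the network}

There are $n\ge3$ nodes with unlimited storage and bandwidths $\beta_i\ge0$, not all zero. We fix $1\le k\le n-1$ (called $k'$ in \cite{EB}) and put $r=n-k$. The failed nodes $s_1,s_2,\dots$ are independent and uniform on $[n]$, as they are under independent Poisson failures of equal rate.

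At step $t$ a new copy of node $s_t$ is created, and each node $i\ne s_t$ sends it $h_t(i)\ge0$ symbols. We put $h_t(s_t)=0$. The weights are real, and rational weights become integers after scaling the file. A \emph{protocol} is a sequence $h=(h_t)$ in which $h_t$ is a function of $s_1,\dots,s_t$. It is \emph{admissible} if almost surely
\begin{equation}\label{eq:budget}
\limsup_{T\to\infty}\frac1T\sum_{t=1}^Th_t(i)\le\Big(1-\frac1n\Big)\beta_i,\qquad i\in[n].
\end{equation}

This differs from the formal definition in \cite{EB} in two ways. First, \cite{EB} allows $\beta_i$ on the right of \eqref{eq:budget}, which multiplies the capacity by $n/(n-1)$. We use \eqref{eq:budget} so that the static protocol $h_t(i)=\beta_i$, $i\neq s_t$, spends its entire budget. Second, that definition does not explicitly exclude dependence on future failures, although all the protocols in \cite{EB} are causal. Our lower bounds hold under either convention. Our upper bounds use causality.

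\subsection{Data retrieval and network capacity}

The information flow graph has a source and a vertex for every copy of every node. The source is joined to the $n$ initial copies by edges of infinite weight. The latest copy of a node is called \emph{active}. The copy created at step $t$ receives an edge of weight $h_t(i)$ from the active copy of each $i\ne s_t$.

A protocol \emph{supports} $M$ if, for every failure sequence and at every time, every cut between the source and any $k$ active copies has weight at least $M$. The \emph{capacity} $\ccap$ is the supremum of the values supported by admissible protocols. When two protocols are added, their budgets add and so do the values they support.

The following lemma is a version of the cut formula of \cite{Dim,Ern}.

\begin{lemma}\label{lem:stat}
Let $(x_{zi})$ be a nonnegative matrix with zero diagonal such that $\sum_zx_{zi}\le(n-1)\beta_i$ for all $i$. The protocol $h_t(i)=x_{s_ti}$ is admissible and supports
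\[
M(x)=\min_{z_1,\dots,z_k\ \mathrm{distinct}}\ \sum_{j=1}^k\ \sum_{i\notin\{z_1,\dots,z_j\}}x_{z_ji}.
\]
If $x$ is symmetric, then $M(x)=x([n])-\max_{|E|=r}x(E)$.
\end{lemma}
\begin{IEEEproof}
Admissibility follows from the law of large numbers. The sink side of a finite cut contains no initial copy, and contains copies of at least $k$ nodes. For each of these nodes take its earliest copy on the sink side, and let $z_1,\dots,z_k$ be the first $k$ in order of creation. When the chosen copy of $z_j$ was created, the active copy of every $i\notin\{z_1,\dots,z_j\}$ was on the source side. This proves the bound. For symmetric $x$, the double sum counts each pair meeting $\{z_1,\dots,z_k\}$ once.
\end{IEEEproof}

For symmetric integer $x$ the repair can be made exact, as in \cite{RSKR,ER}. Encode the file by an MDS code of length $x([n])$ and dimension $M(x)$, and store $x_{ij}$ of its symbols on both $i$ and $j$.

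\subsection{Network evolution as a sequence of weighted graphs}\label{sec:graphs}

For a uniformly bounded process $X_t$, let $\av X$ be a fixed Banach limit of the sequence $\frac1T\sum_{t\le T}\E X_t$. This average is linear, monotone, and invariant under time shifts.

Let an admissible protocol support $M$. Truncate all weights at $M$, including those of the source edges. The protocol still supports $M$, and Fatou's lemma gives $\av{h_t(i)}\le(1-1/n)\beta_i$. Adding constants to the transmissions, we may assume that equality holds for every $i$. All our upper bounds are proved for bounded protocols normalized in this way.

Let $\gamma_i(t)$ be the total weight entering the active copy of $i$. Let $w_{ij}(t)$ be the weight of the edge between the active copies of $i$ and $j$, or zero if both are initial. We often omit $t$. The cut whose sink side consists of the active copies of $D\subseteq[n]$ has weight
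\[
f_t(D)=\gamma(D)-w(D)\ge0 .
\]
The value $\gamma_z$ is overwritten when $z$ fails, and $w_{ij}$ when $i$ or $j$ fails. Since $s_t$ is independent of the past, for every continuous $\varphi$ we have
\begin{equation}\label{eq:renew}
\begin{aligned}
\av{\varphi(\gamma_z)}&=n\av{\one_{\{s_t=z\}}\varphi(h_t([n]))},\\
\av{\varphi(w_{ij})}&=\tfrac n2\av{\one_{\{s_t=j\}}\varphi(h_t(i))+\one_{\{s_t=i\}}\varphi(h_t(j))}.
\end{aligned}
\end{equation}

We center these quantities at their homogeneous values. Put $\eta_t(i)=h_t(i)-\bb$ for $i\ne s_t$, $\eta_t(s_t)=0$, and
\[
g_i=\gamma_i-(n-1)\bb,\qquad u_{ij}=w_{ij}-\bb,\qquad d_i=\sum_{j\ne i}u_{ij}.
\]
For the newcomer, $g_{s_t}(t)=d_{s_t}(t)=\eta_t([n])$. As $\av{\eta_t(i)}=(1-1/n)(\beta_i-\bb)$, equation \eqref{eq:renew} gives
\begin{equation}\label{eq:means}
\av{\bar g}=\av{\bar d}=0,\qquad \av{d_i}=\tfrac12\av{g_i}+\tfrac12(n-1)(\beta_i-\bb).
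\end{equation}

\begin{proposition}\label{prop:B}
For every bandwidth vector, $\ccap\le B$.
\end{proposition}
\begin{IEEEproof}
For $|D|=k$ we have $f_t(D)=B+g(D)-u(D)$. The mean over all $k$-sets is
\begin{equation}\label{eq:fbar}
\bar f_t=B+k\bar g-\frac{k(k-1)}{2(n-1)}\,\bar d .
\end{equation}
Hence $M\le\av{\bar f_t}=B$.
\end{IEEEproof}

We write $\Delta=B-M$ and $\Delta_t=\bar f_t-M$, so that $\Delta_t\ge0$ and $\av{\Delta_t}=\Delta$.

\section{The Fixed-Cost Model}\label{sec:fixed}

Let $[n]=U\cup L$ with $|U|=n_1$ and $|L|=n_2$. The nodes of $U$ have bandwidth $\beta_1$, those of $L$ have bandwidth $\beta_2$, and $\theta=\beta_1-\beta_2\ge0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\delta>0$ and $\min(n_1,n_2,k,n-k)\ge\max(2,\delta n)$. There are constants $c_1,c_2>0$, depending only on $\delta$, such that for all $\beta_1\ge\beta_2\ge0$,
\[
c_1\Big(\frac{n^2\theta^2}{\bb}+n^{3/2}\theta\Big)\le B-\ccap\le c_2\Big(\frac{n^2\theta^2}{\bb}+n^{3/2}\theta\Big).
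\]
\end{theorem}

To compare this with \cite{EB}, assume as there that $2\le n_1<k<n$, and put $a=k-n_1$. For the static protocol, the minimum in Lemma~\ref{lem:stat} is attained by listing $U$ first. Its value is\footnote{This agrees with the numerical value used in \cite[Example 3]{EB}. The general formula displayed there is smaller by $n_2\beta_2$.}
\[
C=\frac{k(2n-k-1)}2\beta_2+\binom{n_1}2\theta,\qquad\text{so that}\qquad B-C=\frac{n_1\theta}2\Big(n_2-\frac{r(r-1)}n\Big).
\]
Theorem 3 of \cite{EB} gives an increase over $C$ of at most $n_1n_2\theta/(2n)$. Theorem 4 of \cite{EB} gives the increase $G_*\theta$, where
\begin{equation}\label{eq:Gstar}
G_*=\frac{an_1}{2n}\Big(a+1+\frac{n_1-1}{n-1}(a-1)\Big)\le G_0:=\frac{n_1a(a+1)}{2(n_2+1)}\le\frac{n_1a}2 .
\end{equation}
The first inequality uses $\frac{a-1}{n-1}\le\frac{a+1}{n_2+1}$. Consequently $C+G_*\theta$ is below $B$ by at least $n_1r(k+1)\theta/(2n)$, which has order $n^2\theta$. In contrast, Theorem~\ref{thm:main} gives, for $\theta>0$,
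\[
\frac{\ccap-C}{B-C}=1-\Theta\Big(\frac\theta\bb+\frac1{\sqrt n}\Big).
\]

The bound $C+G_*\theta$ is stated under the hypothesis of \cite[Lemma 1]{EB}: any $r$ bandwidths sum to at least the deviation of the cut to any $k$ nodes from the time-averaged minimum cut. One of these cuts equals $C$, and the average is shown there to be at least $C+G_*\theta$. The hypothesis therefore implies
\begin{equation}\label{eq:hyp}
G_*\theta\le r\beta_2 .
\end{equation}
Our bounds need no such assumption.

\subsection{Protocols that increase capacity}

We begin with a bound for finite parameters.

\begin{theorem}\label{thm:explicit}
Let $2\le n_1<k<n$. Put $\theta_0=\min\{\theta,(n_2-1)\beta_2/n_1\}$ and
\[
G_1=\frac{n_1n_2(k+a+1)}{2(2k+n_2)},\qquad
G_2=\begin{cases}\frac{n_1n_2}2-\binom r2,&k\ge n_2,\\[3pt]
\frac{n_1}2\Big(\frac{k(k-1)}{n_2-1}-n_1+1\Big),&k\le n_2.\end{cases}
\]
Then
\begin{equation}\label{eq:explicit}
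\ccap\ge C+G_1\theta+(G_2-G_1)^+\theta_0 .
\end{equation}
For $\theta>0$ the right-hand side exceeds $C+n_1n_2\theta/(2n)$, and it exceeds $C+G_*\theta$ whenever \eqref{eq:hyp} holds.
\end{theorem}

The proof combines two protocols. In the first, only the nodes of $U$ transmit.

\begin{lemma}\label{lem:U}
Let $2\le n_1\le k+1$. With bandwidth $\theta$ on $U$ and $0$ on $L$, there is an admissible protocol that supports $M=(n-1)kn_1\theta/(2k+n_2)$.
\end{lemma}
\begin{IEEEproof}
For $i\in U$ put $x_{zi}=M/\binom{n_1}2$ if $z\in U\setminus\{i\}$, and $x_{zi}=M/(kn_1)$ if $z\in L$. The other entries are zero. For $i\in U$ the column sum is $2M/n_1+n_2M/(kn_1)=(n-1)\theta$.

Suppose a tuple in Lemma~\ref{lem:stat} contains $p$ nodes of $U$ and omits $e=n_1-p$ of them. Its value is at least
\[
M\Big(1-\frac{e(e-1)}{n_1(n_1-1)}+\frac{(k-p)e}{kn_1}\Big).
\]
This is at least $M$, because $\frac{k-p}k\ge\frac{n_1-1-p}{n_1-1}=\frac{e-1}{n_1-1}$.
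\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:explicit}]
Let $0\le\theta'\le\theta_0$. Give weight $\beta_2+\theta'$ to each pair meeting $U$, and weight $\beta_2-n_1\theta'/(n_2-1)\ge0$ to each pair inside $L$. This uses bandwidth $\beta_2+\theta'$ on $U$ and $\beta_2$ on $L$.

The weight $x(E)$ is largest when $E$ contains as many nodes of $U$ as possible. We may thus take $E\subseteq U$ if $k\ge n_2$, and $E\supseteq U$ if $k\le n_2$. In both cases Lemma~\ref{lem:stat} gives
\[
M(x)=\frac{k(2n-k-1)}2\beta_2+\Big(\binom{n_1}2+G_2\Big)\theta' .
\]
By Lemma~\ref{lem:U}, the remaining bandwidth $\theta-\theta'$ on $U$ supports $\big(\binom{n_1}2+G_1\big)(\theta-\theta')$. Adding the two protocols and taking the better of $\theta'=0$ and $\theta'=\theta_0$, we obtain \eqref{eq:explicit}. The comparisons are verified in Appendix~\ref{app:compare}.
\end{IEEEproof}

\begin{example}\label{ex}
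Take $n_1=n_2=10$, $k=13$, $\beta_1=2$, $\beta_2=1$, as in \cite[Example 3]{EB}. Then $C=214$ and $B=253.5$ (misprinted as $235.5$ in \cite{EB}). The two lower bounds of \cite{EB} are $216.25$ and $217.7$, while \eqref{eq:explicit} gives $242.4$.

The weights can be tuned further. Let a node of $U$ send $1.8$ to a newcomer in $U$ and $2.18$ to a newcomer in $L$. Let a node of $L$ send $1.9$ and $0$, respectively. Among the tuples with $p$ nodes of $U$, $3\le p\le10$, the least value is
\[
1.8\Big(45-\binom{10-p}2\Big)+19p+2.18(13-p)(10-p).
\]
The minimum occurs at $p=5$, so $\ccap\ge245.2$. This recovers about $79\%$ of the gap $B-C$, compared with about $9\%$ in \cite{EB}.
\end{example}

The protocol of Lemma~\ref{lem:U} is optimal in a range of parameters.

\begin{proposition}\label{prop:zero}
Let $2\le n_1\le k+1$ and $k\le n_2$. For $\beta_2=0$, and also in the limit $\beta_2\to0$ with $\beta_1$ fixed,
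\[
\ccap=\frac{(n-1)kn_1}{2k+n_2}\,\beta_1 .
\]
\end{proposition}
\begin{IEEEproof}
Lemma~\ref{lem:U} gives the lower bound. For the converse put
\[
X=n\av{\one_{\{s_t\in L\}}h_t(U)},\qquad Y=n\av{\one_{\{s_t\in U\}}h_t(U)},\qquad Z=n\av{h_t(L)}.
\]
Then $X+Y=(n-1)n_1\beta_1$ and $Z=(n-1)n_2\beta_2$. By \eqref{eq:renew}, $\av{\gamma(L)}\le X+Z$ and $\av{f_t(U)}\le Y/2+Z$. Averaging the inequality $M\le\gamma(D)$ over $k$-sets $D\subseteq L$ gives $n_2M/k\le X+Z$.

Let $p_j$ be the probability that every node fails during the steps $t+1,\dots,t+j$. Consider the cut whose sink side consists of the copies of $U$ active at time $t$ and all copies created in these $j$ steps. Its weight is at most $f_t(U)+\sum_{\tau=t+1}^{t+j}h_\tau(L)$. With probability $p_j$ it separates the source from all copies active at time $t+j$. Hence $p_jM\le Y/2+Z+jZ/n$, and so
\[
(2p_j+n_2/k)M\le(n-1)n_1\beta_1+(3+2j/n)Z .
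\]
Let $\beta_2\to0$ and then $j\to\infty$.
\end{IEEEproof}

For $n_1=2$ and $n_2=k=18$ the limit is $38\beta_1/3$, whereas $C+G_*\theta$ tends to more than $15\beta_1$. Thus, for causal protocols, the hypothesis in \cite[Theorem 4]{EB} cannot simply be dropped.

\subsection{A reciprocal protocol with second-order loss}

The next lemma provides the upper bound on $B-\ccap$ in Theorem~\ref{thm:main}. The idea is to shift weight onto the pairs joining $U$ to $L$, which penalizes sets $E$ of unbalanced composition.

\begin{lemma}\label{lem:recip}
Let $n_1,n_2\ge\max(2,\delta n)$ and $0<\theta\le\bb/6$. There is an admissible symmetric matrix $x$ with
\[
M(x)\ge B-\frac{r^2\theta^2}{2\delta\bb}-\frac38\,n^{3/2}\theta .
\]
\end{lemma}
\begin{IEEEproof}
Let $b_i$ be the bandwidth of node $i$ minus $\bb$. Let $\kappa_{ij}$ equal $n_2/(n_1-1)$ inside $U$, $n_1/(n_2-1)$ inside $L$, and $-1$ between the groups. The rows of $\kappa$ sum to zero. For $i\ne j$ put
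\[
x_{ij}=\bb+\frac{n-1}{n-2}(b_i+b_j)-\lambda\kappa_{ij},\qquad \lambda=\min\{\delta\bb/4,\ \theta\sqrt n\}.
\]
Row $i$ sums to $(n-1)(\bb+b_i)$, as required. Since $|b_i|\le\theta$ and $\kappa_{ij}\le2/\delta$, each of the last two terms is at least $-\bb/2$. Hence $x\ge0$.

Let $E$ contain $e$ nodes of $U$ and $e'=r-e$ nodes of $L$, and put $y=e-rn_1/n$. Then $b(E)=\theta y$. We have
\[
\frac{e(e-1)}{n_1-1}=\frac{e^2}{n_1}-\frac{e(n_1-e)}{n_1(n_1-1)}\ge\frac{e^2}{n_1}-\frac12,
\]
and likewise for $e'$. Therefore
\[
\kappa(E)\ge\frac{(n_2e-n_1e')^2}{2n_1n_2}-\frac n4=\frac{n^2y^2}{2n_1n_2}-\frac n4\ge2y^2-\frac n4 .
\]
Using $(n-1)(r-1)/(n-2)\le r$, we obtain
\[
x(E)-\binom r2\bb\le r\theta|y|-2\lambda y^2+\frac{\lambda n}4\le\frac{r^2\theta^2}{8\lambda}+\frac{\lambda n}4\le\frac{r^2\theta^2}{2\delta\bb}+\frac38n^{3/2}\theta .
\]
Finally, $x([n])=\binom n2\bb$ and $B=\big(\binom n2-\binom r2\big)\bb$, so Lemma~\ref{lem:stat} applies.
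\end{IEEEproof}

\subsection{The converse bound on $\ccap$}

In this subsection $k,r\ge\max(2,\delta n)$. We write $X\lesssim Y$ if $X\le cY$ for a constant $c>0$ depending only on $\delta$. We fix a normalized protocol that supports $M$ and use the notation of Section~\ref{sec:graphs}.

If $M$ is close to $B$, every node must contribute about equally to the cuts. Applied to recently repaired nodes, this limits how much the nodes of $U$ can download. Applied to typical nodes of $U$, it forces them to download more, because they upload more. We quantify both effects.

We use the standard decomposition of a quadratic function on $k$-sets. Put
\[
\rho=\frac{k-1}{n-2},\qquad \mu_i=g_i-\rho d_i,\qquad m_i=\mu_i-\bar\mu,\qquad
K_{ij}=u_{ij}-\frac{d_i+d_j}{n-2}+\frac{n\bar d}{(n-1)(n-2)}\quad(i\neq j).
\]
Both $\rho$ and $1-\rho=(r-1)/(n-2)$ are at least $\delta/2$. The entries of $m$ and the rows of $K$ sum to zero, and $f_t(D)-\bar f_t=m(D)-K(D)$ for $|D|=k$. By \eqref{eq:means}, $\av{\bar\mu}=0$.

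\begin{lemma}\label{lem:test}
At every time and for every set $S$ of size $p$,
\begin{align}
m(S)-\frac{r-1}{n-p-1}K(S)&\ge-\frac nr\Delta_t\qquad\text{if }p\le k,\label{eq:in}\\
-m(S)-\frac{k-1}{n-p-1}K(S)&\ge-\frac nk\Delta_t\qquad\text{if }p\le r.\label{eq:out}
\end{align}
\end{lemma}
\begin{IEEEproof}
Every $k$-set satisfies $m(D)-K(D)\ge-\Delta_t$. The zero sums imply $m(A^c)=-m(A)$ and $K(A^c)=K(A)$ for every set $A$. Choosing $D^c$ uniformly among the $r$-subsets of $S^c$ gives
\[
\frac r{n-p}\,m(S)-\frac{r(r-1)}{(n-p)(n-p-1)}K(S)\ge-\Delta_t ,
\]
which implies \eqref{eq:in}. Choosing $D$ uniformly among the $k$-subsets of $S^c$ gives \eqref{eq:out}.
\end{IEEEproof}

The next lemma says that a nearly optimal protocol is nearly homogeneous, even in its use of helpers of a prescribed age. For $j\ge1$ let $\xi_{t,j}=\eta_t(s_{t-j})^-$ if the copy created at step $t-j$ is still active after step $t$, and let $\xi_{t,j}=0$ otherwise.

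\begin{lemma}\label{lem:stable}
Let $\sigma=\min(\bb,\Delta/n)$. For every bandwidth vector and every $j\ge1$,
\begin{equation}\label{eq:stable}
\av{\|\eta_t\|_1}\lesssim n\sigma,\qquad \av{\xi_{t,j}}\lesssim\sigma .
\end{equation}
\end{lemma}

The proof is given in Appendix~\ref{app:stable}. By \eqref{eq:renew} and \eqref{eq:stable}, both $\av{\|g\|_1}$ and $\sum_{i<j}\av{|u_{ij}|}$ are $\lesssim n^2\sigma$. Consequently
\begin{equation}\label{eq:cons}
\av{\|g\|_1+\|d\|_1}+\sum_{i<j}\av{|K_{ij}|}\lesssim n^2\sigma,\qquad \av{|\bar\mu(t)-\bar\mu(t-1)|}\lesssim\sigma .
\end{equation}
For the second estimate, let $z=s_t$. Step $t$ changes $n\bar g$ by $g_z(t)-g_z(t-1)$, and it changes $n\bar d$ by $2(d_z(t)-d_z(t-1))$. The new values equal $\eta_t([n])$, and the old ones are uniformly chosen entries of $g$ and $d$. Each therefore has average absolute value $\lesssim n\sigma$.

\begin{lemma}\label{lem:key}
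Under the assumptions of Theorem~\ref{thm:main}, for every integer $1\le\ell\le\min(k,n_1)$,
\[
n\theta\lesssim\frac\Delta\ell+\ell\sigma .
\]
\end{lemma}
\begin{IEEEproof}
Put $\Gamma=\av{g(U)}/n=-\av{g(L)}/n$.

1. \emph{Typical nodes of $U$.} Apply \eqref{eq:in} to a uniformly random $\ell$-subset of $U$. The coefficient of $K(S)$ has absolute value at most $1$, and a given pair lies in $S$ with probability at most $\ell^2/n_1^2$. By \eqref{eq:cons},
\[
-\frac\ell{n_1}\av{m(U)}\lesssim\Delta+\ell^2\sigma .
\]
By \eqref{eq:means} and $\beta_1-\bb=n_2\theta/n$,
\[
\av{m(U)}=\Big(1-\frac\rho2\Big)n\Gamma-\frac\rho2\cdot\frac{(n-1)n_1n_2}n\,\theta .
\]
Hence
\begin{equation}\label{eq:old}
n\theta\lesssim\Gamma^++\Delta/\ell+\ell\sigma .
\end{equation}

2. \emph{Recently repaired nodes of $L$.} Let $S$ be the set of nodes of $L$ that failed during $(t-\ell,t]$, and let $p=|S|\le\ell$. For $z\in S$ let $\tau(z)$ be the time of its last failure, and let $F_z$ be the set of nodes that failed during $(\tau(z),t]$. Put
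\[
R_t=\sum_{z\in S}\sum_{i\in F_z}\big(|\eta_{\tau(z)}(i)|+u_{zi}(t)^-\big).
\]
At time $\tau(z)$ we had $d_z=g_z$. Since then, only the entries $u_{zi}$ with $i\in F_z$ have changed. Also, in any pair of nodes of $S$, one belongs to the set $F_z$ of the other. Therefore
\begin{equation}\label{eq:R}
d(S)\ge g(S)-R_t,\qquad u(S)\ge-R_t .
\end{equation}

We claim that $\av{R_t}\lesssim\ell^2\sigma$. Given the history up to $\tau\in(t-\ell,t]$, a fixed node fails during $(\tau,t]$ with probability at most $\ell/n$. The first terms of $R_t$ thus contribute at most $\ell\cdot(\ell/n)\av{\|\eta_t\|_1}$. The second terms are of the form $\xi_{\tau',\tau'-\tau}$, for distinct pairs $t-\ell<\tau<\tau'\le t$. The claim follows from \eqref{eq:stable}.

Suppose $p\ge1$. Put $c=(r-1)/(n-p-1)$ and $\rho'=\rho-c(p-1)/(n-2)$. Both belong to $[0,1]$ because $p\le k$. The left-hand side of \eqref{eq:in} equals
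\[
g(S)-\rho'd(S)-p\bar\mu-c\,u(S)-c\binom p2\frac{n\bar d}{(n-1)(n-2)} .
\]
Together with \eqref{eq:R}, this gives
\begin{equation}\label{eq:young}
-(1-\rho)g(S)\le\frac nr\Delta_t+2R_t-p\bar\mu+\frac{\ell\,|g(S)|}{n-2}+\frac{\ell^2n|\bar d|}{(n-1)(n-2)},
\end{equation}
which is also true when $S$ is empty.

We now average \eqref{eq:young}. A new copy survives $j$ further steps with probability $(1-1/n)^j$, independently of its download. By \eqref{eq:renew},
\[
\av{g(S)}=-N\Gamma,\qquad N=\sum_{j=0}^{\ell-1}(1-1/n)^j\ge\ell/4 .
\]
Further, $\av{|g(S)|}\le\ell\av{\|\eta_t\|_1}\lesssim\ell n\sigma$ and $\av{|\bar d|}\lesssim n\sigma$. The number $p$ depends only on the last $\ell$ failures, so it is independent of $\bar\mu(t-\ell)$. Hence $\av{p\,\bar\mu(t-\ell)}=0$, and \eqref{eq:cons} gives $|\av{p\,\bar\mu(t)}|\lesssim\ell^2\sigma$.

Altogether $\ell\,\Gamma\lesssim\Delta+\ell^2\sigma$. Substituting this into \eqref{eq:old} completes the proof.
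\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
If $\theta=0$, then $\ccap=B$ by Lemma~\ref{lem:stat} and Proposition~\ref{prop:B}. For $0<\theta\le\bb/6$, the upper bound on $B-\ccap$ is Lemma~\ref{lem:recip}. For larger $\theta$ it follows from $B\le n^2\bb/2\le18n^2\theta^2/\bb$.

For the lower bound, first take $\ell=\lceil\delta\sqrt n\rceil$ in Lemma~\ref{lem:key} and use $\sigma\le\Delta/n$. This gives $n^{3/2}\theta\lesssim\Delta$.

Next use $\sigma\le\bb$, and write the lemma as $n\theta\le A_0(\Delta/\ell+\ell\bb)$ with a constant $A_0\ge\delta^{-2}$. Put $\ell_0=n\theta/(2A_0\bb)$. Since $\theta\le\bb/\delta$, we have $\ell_0\le\delta n$. If $\ell_0\ge1$, the choice $\ell=\lfloor\ell_0\rfloor$ gives $\Delta\ge\ell n\theta/(2A_0)$, and so $n^2\theta^2/\bb\lesssim\Delta$. If $\ell_0<1$, then $n^2\theta^2/\bb\le2A_0n\theta\lesssim\Delta$ by the first bound.

Both bounds hold for every supported $M$, and hence for the supremum.
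\end{IEEEproof}

\section{Networks With Memory}\label{sec:memory}

Suppose that the data collector knows the past failures and may choose its $k$ nodes. The cut condition is then required for only one $k$-set at each time. Denote the resulting capacity by $\ccap^m$. A lower bound for the fixed-cost model is given in \cite[Theorem 5]{EB}.

Call a bandwidth vector \emph{balanced} if $\max_i\beta_i\le n\bb/2$. Every fixed-cost network with $n_1\ge2$ is balanced. For a balanced vector there are symmetric weights $c_{ij}\ge0$ such that
\begin{equation}\label{eq:pairs}
\sum_{j\ne i}c_{ij}=\beta_i,\qquad c([n])=n\bb/2 .
\end{equation}
To construct them, divide a circle of length $n\bb$ into arcs of lengths $\beta_i$. Let $c_{ij}$ be the measure of the set of points of arc $i$ whose antipodes lie in arc $j$.

\begin{theorem}\label{thm:memory}
For every balanced vector and every $k$, $\ccap^m=\binom n2\bb$.
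\end{theorem}
\begin{IEEEproof}
The cut $f_t([n])$ separates the source from every set of active copies. Its average is $\binom n2\bb$ by \eqref{eq:means}, which proves the upper bound.

Put $M=\binom n2\bb$ and $p_{ij}=2c_{ij}/(n\bb)$. Divide time into rounds. Round $N$ has one epoch for each pair $\{i,j\}$, of length $\lceil Np_{ij}\rceil$, and this pair is the \emph{target} of the epoch.

At all times two designated nodes, the \emph{holders}, store the whole file. When a holder fails, the other holder sends it $M$ symbols. When a target node that is not a holder fails, it receives $M$ symbols from a holder and replaces a holder outside the target. Nothing is sent in the other repairs. Any $k$-set that contains a holder yields the file.

Once both target nodes have failed within an epoch, they are the holders until the epoch ends. There are $O(\sqrt T)$ epochs before time $T$. By the Borel--Cantelli lemma, almost surely each of the corresponding waiting times is $O(\log T)$. The transitional steps therefore have density zero.

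In the remaining steps, node $i$ sends $M$ symbols exactly when the target is $\{i,j\}$ and $j$ fails. Its average transmission is almost surely $M\sum_jp_{ij}/n=(1-1/n)\beta_i$.
\end{IEEEproof}

For the network of Example~\ref{ex} this gives $\ccap^m=285$, while the lower bound in \cite{EB} is $282\frac13$.

\section{Extensions: Arbitrary bandwidth vectors}\label{sec:ext}

We return to the data collector without memory. The following theorem holds for every $k$ and for any number of distinct bandwidths.

\begin{theorem}\label{thm:general}
For every balanced vector,
\[
\frac{16}{25}B\le\frac{n(n-1)k}{2k+n-2}\,\bb\le\ccap\le B .
\]
For $k\le n-2$ the middle inequality is attained by $\beta=(1,1,0,\dots,0)$, and the constant $16/25$ is best possible. Moreover, $\ccap=B$ if and only if $k\in\{1,n-1\}$ or all the bandwidths are equal.
\end{theorem}
\begin{IEEEproof}
For each pair apply Lemma~\ref{lem:U} with $U=\{i,j\}$ and $\theta=c_{ij}$. By \eqref{eq:pairs}, the sum of these protocols is admissible and supports $n(n-1)k\bb/(2k+n-2)$. The ratio of this value to $B$ is
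\[
\frac{4n(n-1)}{(2k+n-2)(4n-2k-2)}\ge\frac{16n(n-1)}{(5n-4)^2}\ge\frac{16}{25}.
\]
Proposition~\ref{prop:zero} shows that $(1,1,0,\dots,0)$ attains the bound. The ratio tends to $16/25$ when $n\to\infty$ and $k/n\to3/4$.

For $k=1$ the ratio equals $1$. For $k=n-1$, the matrix $x_{ij}=(n-1)c_{ij}$ supports $\binom n2\bb=B$ by Lemma~\ref{lem:stat}. For equal bandwidths the static protocol supports $B$.

Finally, let $2\le k\le n-2$. Lemma~\ref{lem:stable} with $\delta=2/n$ gives
\[
\Big(1-\frac1n\Big)\sum_i|\beta_i-\bb|\le\av{\|\eta_t\|_1}\lesssim B-M
\]
for every supported $M$. Thus $\ccap<B$ unless the bandwidths are equal.
\end{IEEEproof}

\section{Concluding Remarks}

We have found the order of the capacity loss caused by unequal average bandwidths in the fixed-cost model. A protocol that looks only at the currently failed node attains this order, and no use of the failure history can improve it. The capacity is determined exactly for balanced networks with $k\in\{1,n-1\}$ or with memory, and in the setting of Proposition~\ref{prop:zero}.

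We have not obtained an exact formula for $2\le k\le n-2$ and general $\beta_1>\beta_2>0$, and the constants in Theorem~\ref{thm:main} do not match. Finite node storage and unequal failure rates are also outside the scope of our results.

\appendix

\subsection{Proof of the comparisons in Theorem~\ref{thm:explicit}}\label{app:compare}

We have $G_1>n_1n_2/(2n)$ because $(k+a+1)n>2k+n_2$. For the second comparison we use $G_*\le G_0$ from \eqref{eq:Gstar} and consider two cases.

\emph{Case 1: $2a(a+1)<n_2(n_2+1)$.} Since $\frac{k+a+1}{2k+n_2}\ge\min\{\frac12,\frac{a+1}{n_2}\}$,
\[
G_1\ge\frac{n_1}2\min\Big\{\frac{n_2}2,\ a+1\Big\}>G_0 .
\]

\emph{Case 2: $2a(a+1)\ge n_2(n_2+1)$.} Then $n_2/2<a<n_2$, so $n_2\ge3$ and $r=n_2-a<n_2/2$.

We first show that $G_2>G_0$. If $k\ge n_2$, then $r\le n_1$ and $G_2>n_1(n_2-r)/2=n_1a/2\ge G_0$. If $k\le n_2$, then
\[
k(k-1)=a(a+1)+(n_1-1)(2a+n_1)>a(a+1)+(n_1-1)(n_2-1),
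\]
which again gives $G_2>G_0$.

The increase over $C$ in \eqref{eq:explicit} is at least $G_2\theta_0$, so we are done if $\theta_0=\theta$. Otherwise $\theta_0=(n_2-1)\beta_2/n_1$, where $\beta_2>0$ by \eqref{eq:hyp}. In this case
\[
G_2\theta_0>G_0\theta_0\ge\frac{n_2(n_2-1)}4\beta_2>r\beta_2\ge G_*\theta .
\]

\subsection{Proof of Lemma~\ref{lem:stable}}\label{app:stable}

Since $\av{\eta_t([n])}=0$, we have $\av{\|\eta_t\|_1}=2\av{\sum_i\eta_t(i)^-}$. As $\eta_t(i)^-\le\bb$, both claims hold with $\bb$ in place of $\sigma$. It remains to prove them with $\Delta/n$.

1. \emph{Estimates at a fixed time.} Lemma~\ref{lem:test} with $p=1$ gives $|m_i|\lesssim\Delta_t$.

Adding \eqref{eq:in} and \eqref{eq:out} gives $K(S)\lesssim\Delta_t$ whenever $|S|\le p_0:=\min(k,r)$. For a larger set, $K(S)$ equals $\binom{|S|}2/\binom{p_0}2\lesssim1$ times the mean of $K$ over the $p_0$-subsets of $S$. Hence $K(S)\lesssim\Delta_t$ for all $S$.

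Let $P$ be a matching on $[n]$. Form a random set $S$ by taking one uniformly chosen node from each pair of $P$, and each unmatched node with probability $1/2$, all independently. Since $K([n])=0$, the expectation of $K(S)$ is $-\frac14\sum_{ij\in P}K_{ij}$. Applying this to the pairs of $P$ on which $K$ is negative gives $\sum_{ij\in P}K_{ij}^-\lesssim\Delta_t$. By the definition of $K$,
\begin{equation}\label{eq:match}
\sum_{ij\in P}u_{ij}^-\lesssim\Delta_t+\|d\|_1/n .
\end{equation}

2. \emph{A recursion for the downloads.} Eliminating $\bar d$ by means of \eqref{eq:fbar}, we find
\begin{equation}\label{eq:mubar}
(n-2)\bar\mu=-n\bar g+\frac{2(n-1)}k(\Delta_t-\Delta).
\end{equation}
For the newcomer $z=s_t$ we have $d_z=g_z$, so $(n-2)\mu_z=(r-1)g_z$. Therefore
\[
rg_z+\sum_{i\ne z}g_i=(n-2)m_z+\frac{2(n-1)}k(\Delta_t-\Delta).
\]
Let $\Pi_z$ be the linear map that replaces coordinate $z$ of a vector $v$ by $-\frac1r\sum_{i\ne z}v_i$, and let $\one_z$ be the $z$th unit vector. We have shown that
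\begin{equation}\label{eq:rec}
g(t)=\Pi_{s_t}g(t-1)+\varepsilon_t\one_{s_t},\qquad|\varepsilon_t|\lesssim\Delta_t+\Delta,
\end{equation}
where $\varepsilon_t$ is a function of $s_1,\dots,s_t$.

3. \emph{Stability of the recursion.} Let $A=(r-1)I+J$, where $J$ is the all-ones matrix, and let $Q(v)=v^{\mathsf T}Av$. Then $\Pi_zv=v-r^{-1}(Av)_z\one_z$ is a step of coordinate descent for $Q$. For every real $c$,
\[
Q(\Pi_zv+c\one_z)=Q(v)-(Av)_z^2/r+rc^2 .
\]
As in the analysis of randomized coordinate descent in \cite{LL},
\[
\frac1n\sum_z\frac{(Av)_z^2}r\ge\frac{r-1}{nr}Q(v)\ge\frac{Q(v)}{2n}.
\]
Put $q=1-1/(2n)$.

Fix a node $i$, let $z_1,z_2,\dots$ be independent uniform nodes, and put $y_j=\Pi_{z_j}\cdots\Pi_{z_1}\one_i$. Let $\chi_j$ be the indicator of $i\notin\{z_1,\dots,z_j\}$, and put $v_j=y_j-\chi_j\one_i$. We have $\Pi_i\one_i=0$ and $\Pi_z\one_i=\one_i-\one_z/r$ for $z\ne i$. It follows that
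\[
v_0=0,\qquad v_j=\Pi_{z_j}v_{j-1}-\frac{\chi_j}r\one_{z_j}.
\]
Since $\E\chi_j=(1-1/n)^j\le q^{2j}$, we obtain $\E Q(v_j)\le q\,\E Q(v_{j-1})+q^{2j}/r$. Hence $\E Q(v_j)\le2nq^j/r$. The inequality $\|v\|_1^2\le nQ(v)/(r-1)$ now gives
\[
\E\|y_j\|_1\lesssim q^{j/2}.
\]

Iterate \eqref{eq:rec}. The failures after step $\tau$ are independent of $(\varepsilon_\tau,s_\tau)$, so
\[
\E\|g(t)\|_1\lesssim q^{t/2}\|g(0)\|_1+\sum_{\tau=1}^tq^{(t-\tau)/2}\,\E|\varepsilon_\tau| .
\]
As $\sum_{j\ge0}q^{j/2}\le4n$, we conclude that $\av{\|g\|_1}\lesssim n\Delta$. The identity $\rho d_i=g_i-m_i-\bar\mu$ and \eqref{eq:mubar} then give $\av{\|d\|_1}\lesssim n\Delta$. By \eqref{eq:match}, every history-dependent sequence of matchings $P_t$ satisfies
\begin{equation}\label{eq:matchav}
\Big\langle\sum_{ij\in P_t}u_{ij}^-\Big\rangle\lesssim\Delta .
\end{equation}

4. \emph{Conclusion.} The complete graph on $[n]$ is a union of $n$ matchings. By \eqref{eq:renew} and \eqref{eq:matchav},
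\[
\frac n2\Big\langle\sum_i\eta_t(i)^-\Big\rangle=\sum_{i<j}\av{u_{ij}^-}\lesssim n\Delta ,
\]
which is the first claim.

For the second claim, fix $j$. Let $Z_t$ be the sum of $u^-$ over the pairs of active, non-initial copies whose creation times differ by exactly $j$. These pairs form disjoint paths, and so split into two matchings. Thus $\av{Z_t}\lesssim\Delta$.

At each step an existing pair disappears with probability $2/n$, and the newcomer adds $\xi_{t,j}$. Hence $\E Z_t=(1-2/n)\E Z_{t-1}+\E\xi_{t,j}$, and
\[
\av{\xi_{t,j}}=\frac2n\av{Z_t}\lesssim\frac\Delta n .
\]
This completes the proof.

\end{document}
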